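\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[paper=a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\DeclareMathOperator{\cls}{cls}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\NN}{N}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sgnrk}{sgnrk}
\DeclareMathOperator{\ID}{ID}
\DeclareMathOperator{\IV}{IV}
\DeclareMathOperator{\Reg}{Reg}

\title{Sails and ranks of universal quadratic forms in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

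\begin{abstract}
We show that over every totally real number field, a single large face of the sail, or a single indecomposable integer of large norm, forces all universal quadratic forms to have polynomially large rank. Consequently, in each degree the minimal rank of a universal form and the number of indecomposables are polynomially equivalent, up to a factor of the regulator. As the main application, we prove that the rank is at least a power of the discriminant whenever the unit signature rank exceeds the degree of every proper subfield. This covers all fields of odd degree and odd class number.
\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, four variables suffice for a positive definite quadratic form to represent all positive integers. How many are needed over the ring of integers of a number field? For real quadratic fields, much of what we know about this question comes from continued fractions: a large partial quotient in a suitable position forces the number of variables to be large. The aim of this paper is to establish such a principle in all degrees. Let us first recall the setting.

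\medskip

Let $K$ be a totally real number field of degree $n\ge2$, with ring of integers $\co_K$, discriminant $\Delta_K$, and regulator $\Reg_K$. A totally positive definite quadratic form, or more generally a quadratic $\co_K$-lattice, is \emph{universal} if its non-zero values make up the set $\co_K^+$ of totally positive integers. Universal lattices always exist by the work of Hsia--Kitaoka--Kneser \cite{HKK}. We write $R(K)$ for their minimal rank, and $R_{\cls}(K)$ for the minimal rank of the classical ones.

Blomer--Kala \cite{BK1,BK2} and Kala \cite{Ka} showed that these ranks are unbounded over real quadratic fields, although Kim \cite{Kim} had found infinitely many such fields with $R(K)\le8$. Recently, Kala--Kominers--Oller--Yatsyna \cite{KKOY} proved Kitaoka's conjecture on classical ternary forms, and Yatsyna \cite{Ya2} showed that $R(K)$ is unbounded in every degree by considering cyclic fields of prime conductor.

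In higher degrees, the main source of lower bounds is a method due to Yatsyna \cite{Ya1} and Kala--Tinkov\'a \cite{KT}. One looks for a totally positive element $\delta$ of the codifferent such that $\Tr_{K/\Q}(\delta\alpha)$ is a small integer for many $\alpha\in\co_K^+$, and then counts short vectors in an integral $\Z$-lattice. In this way, Kala--Man \cite{KM} bounded $R(K)$ from below by a power of $\Delta_K$ for biquadratic fields of unit signature rank at least $3$. Oller \cite{Ol} did so for cubic fields of signature rank $3$, for almost all cubic fields of signature rank $2$, and for primitive fields whose codifferent has a totally positive generator. In each case, one needs an explicit description of the field in order to find $\delta$.

Upper bounds come from \emph{indecomposables}, the elements of $\co_K^+$ that are not sums of two elements of $\co_K^+$. If $\iota(K)$ is their number modulo totally positive units, then
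\begin{equation}\label{eq:upper}
R(K)\le R_{\cls}(K)\ll\iota(K),
\end{equation}
see \cite[Proposition 7.1]{KT} and \cite[Corollary 3.6]{KM}. Here and below, implied constants depend only on $n$. Kala--Man proposed to study both sides of \eqref{eq:upper} by means of the \emph{sail} $\mathcal S_K$, the boundary of the convex hull of $\co_K^+$ in the Minkowski space $\R^n$. They estimated $\iota(K)$ in terms of the integer volumes $\IV(A)$ and integer distances $\ID(A)$ of its faces $A$. However, for $n\geq3$ the faces may lie at a large integer distance, and indecomposables need not lie on the sail at all. A complicated sail therefore does not obviously provide any $\delta$.

\medskip

We prove that no $\delta$ is needed. For the rest of the paper we put
\[
e_n:=576\,n^8.
\]

\begin{thm}\label{thm:sail}
Let $K$ be a totally real number field of degree $n\geq 2$, and let $P:=(3n^2R(K))^{ne_n}$.
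\begin{enumerate}[label=\textup{(\alph*)}]
\item Every indecomposable $\alpha\in\co_K^+$ satisfies $\NN_{K/\Q}(\alpha)\le P\Delta_K^{1/2}$.
\item Every $(n-1)$-dimensional face $A$ of the sail $\mathcal S_K$ satisfies $\ID(A)\IV(A)\le n^nP$.
\item We have $\iota(K)\ll P\Reg_K$, and so
\[
\left(\frac{\iota(K)}{\Reg_K}\right)^{1/(ne_n)}\ll R(K)\le R_{\cls}(K)\ll\iota(K).
\]
\end{enumerate}
\end{thm}

For $n=2$, the integer volumes of the faces are partial quotients, and so (b) is the principle mentioned above. Part (c) is a converse to \eqref{eq:upper}. For example, in any family of fields of fixed degree with $\Reg_K=\Delta_K^{o(1)}$, it says that the rank grows as a power of the discriminant if and only if the number of indecomposables does.

\medskip

Our main application concerns the \emph{unit signature rank} $\sgnrk(K)$, the dimension of the subspace of $\F_2^n$ formed by the signatures of units.

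\begin{thm}\label{thm:usr}
Let $K$ be a totally real number field of degree $n\geq2$ such that $\sgnrk(K)>[F:\Q]$ for every proper subfield $F$ of $K$. Then
\begin{equation}\label{eq:power}
R(K)\ge\frac1{3n^2}\,\Delta_K^{1/(n^2e_n)}.
\end{equation}
\end{thm}

For biquadratic fields, the assumption is exactly the condition $\sgnrk(K)\ge3$ of \cite[Theorem 1.1]{KM}. For a primitive field (one whose only proper subfield is $\Q$), it asks just for one unit whose conjugates do not all have the same sign. The assumption cannot be dropped in degree $2$ by \cite{Kim}, nor in degree $4$ if the family in \cite[Theorem 1.2]{KM} is infinite. Since indecomposables have norm at most $\Delta_K$ \cite{KY}, the rank is also bounded above by a power of the discriminant, and so a power is the true order of growth. A version of Theorem \ref{thm:usr} without any assumption on $K$ will be proved as Theorem \ref{thm:subfield}.

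Fields with few unit signatures have large $2$-class groups and many square classes of totally positive units. This leads to the following two consequences.

\begin{cor}\label{cor:all}
Let $K$ be a totally real number field of degree $n\ge3$, and let $\rho$ be the $2$-rank of its class group.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The bound \eqref{eq:power} holds if $n$ is odd and $\rho\le n/6$, or if $K$ is primitive and $\rho\le\lceil n/2\rceil-2$. In particular, it holds if $K$ has odd class number and is primitive or of odd degree.
\item We always have
\[
R(K)\ge\min\left\{2^{n/2},\ \frac1{3n^2}\,\Delta_K^{1/(n^2e_n)}\right\}.
\]
\end{enumerate}
\end{cor}

The proofs are based on \emph{empty boxes}, i.e., boxes with a corner at the origin that contain no totally positive integer. Our key result (Theorem \ref{thm:short}) is that a lattice of rank $r$ has only polynomially many vectors whose values lie in a fixed multiple of an empty box, whereas sphere packing would give a bound exponential in $r$. For $\Z$-lattices, a polynomial bound of this kind is the theorem of Regev--Stephens-Davidowitz \cite{RSD}, which uses that the inner products take few values. This fails in our situation, as the box may be surrounded by arbitrarily many integers of other signatures. Instead, we use emptiness to lower, step by step, the dimension of the $\Q$-space spanned by the inner products.

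\medskip

Let us conclude with what remains open. Our exponents are small, and the results of \cite{KM,Ol,Ya2} give much better ones for the fields to which they apply. We do not know whether the regulator in Theorem \ref{thm:sail}(c) can be replaced by $\Delta_K^{o(1)}$. Finally, Theorem \ref{thm:usr} says nothing about fields with $\sgnrk(K)=1$, and already for $n=3$ we do not know whether their ranks always grow as a power of the discriminant.

\section{Sails and empty boxes}\label{sec:boxes}

Let $K$ be a totally real number field of degree $n\ge2$ with embeddings $\tau_1,\dots,\tau_n:K\hookrightarrow\R$. We write $\alpha_i:=\tau_i(\alpha)$ and identify $\alpha\in K$ with $(\alpha_1,\dots,\alpha_n)\in\R^n$. Then $\co_K$ is a lattice of covolume $\Delta_K^{1/2}$. We denote by $\co_K^{\times,+}$ the group of totally positive units.

We call $b=(b_1,\dots,b_n)\in\R_{>0}^n$ an \emph{empty box} if there is no $\alpha\in\co_K^+$ with $\alpha_i<b_i$ for all $i$. Thus an element of $\co_K^+$ is indecomposable if and only if it is an empty box.

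For non-zero $\omega\in\co_K$ of any signature we put
\[
\mu(\omega):=\min_{\alpha\in\co_K^+}\ \max_{1\le i\le n}\frac{\alpha_i}{|\omega_i|},
\qquad\text{and}\qquad
M=M(K):=\sup_{0\ne\omega\in\co_K}\mu(\omega).
\]
The minimum exists because $\co_K$ is discrete. In other words, $M$ is the least factor such that every non-zero lattice point, when reflected into the positive octant and dilated by $M$, lies above a totally positive lattice point. It measures how much closer to the origin the sails of the other octants can come than $\mathcal S_K$ does. Clearly $M\ge\mu(1)=1$, and $M$ is finite by Theorem \ref{thm:M} below, whose proof uses only the following lemma from this section.

\begin{lem}\label{lem:max}
Let $a$ be an empty box. Then there are an empty box $b$ and an element $\alpha\in\co_K^+$ such that
\[
a_i\le b_i\le\alpha_i\le nb_i\quad\text{for all }i.
\]
\end{lem}

\begin{proof}
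First we check that the product $c_1\cdots c_n$ is bounded as $c$ runs over the empty boxes of the given field $K$. Fix one element of $\co_K$ of each signature, and let $H$ bound the absolute values of all their conjugates. By Minkowski's theorem, there is a non-zero $\omega\in\co_K$ with $|\omega_i|\le tc_i$ for all $i$, where $t^n=\Delta_K^{1/2}/(c_1\cdots c_n)$. Multiplying $\omega$ by one of the fixed elements, we get a totally positive integer whose $i$-th coordinate is at most $Htc_i$. Hence $Ht\ge1$, which bounds the product.

Now start with $b=a$, and perform the following step for $j=1,\dots,n$ in turn. The set
\[
\{\gamma\in\co_K^+\mid\gamma_i<b_i\text{ for all }i\ne j\}
\]
is non-empty, as otherwise $b$ would stay empty for arbitrarily large $b_j$. By discreteness, it contains an element $\gamma^{(j)}$ with the least $j$-th coordinate. This coordinate is at least $b_j$, and we replace $b_j$ by it. The new box is again empty.

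No coordinate of $b$ ever decreases. So in the end we have $\gamma^{(j)}_j=b_j$ and $\gamma^{(j)}_i\le b_i$ for all $i,j$, and we take $\alpha=\gamma^{(1)}+\dots+\gamma^{(n)}$.
\end{proof}

Next we show that $M$ controls the sail and the indecomposables.

\begin{lem}\label{lem:vol}
Let $b$ be an empty box. Then there is no non-zero $\omega\in\co_K$ with $|\omega_i|<b_i/M$ for all $i$. In particular, $b_1\cdots b_n\le M^n\Delta_K^{1/2}$.
\end{lem}

\begin{proof}
Given such an $\omega$, there would be $\alpha\in\co_K^+$ with $\alpha_i\le M|\omega_i|<b_i$ for all $i$, a contradiction. The second claim follows by Minkowski's theorem.
\end{proof}

\begin{prp}\label{prp:sail}
Let $K$ be a totally real number field of degree $n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every indecomposable $\alpha\in\co_K^+$ satisfies $\NN_{K/\Q}(\alpha)\le M^n\Delta_K^{1/2}$.
\item Every $(n-1)$-dimensional face $A$ of $\mathcal S_K$ satisfies $\ID(A)\IV(A)\le n^nM^n$.
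\item We have $\iota(K)\ll M^n\Reg_K$.
\end{enumerate}
\end{prp}

\begin{proof}
(a) Apply Lemma \ref{lem:vol} to $b=\alpha$.

(b) By \cite[Lemma 2.5]{KM}, the face $A$ lies in a hyperplane $\sum_i\delta_ix_i=k$, where $k$ and all $\delta_i$ are positive, and $\sum_i\delta_i\alpha_i\ge k$ for every $\alpha\in\co_K^+$. So $b_i:=k/(n\delta_i)$ defines an empty box. By the definitions of integer distance and integer volume, the pyramid with base $A$ and apex $0$ has volume $\ID(A)\IV(A)\Delta_K^{1/2}/n!$. It is contained in the simplex $\{x\in\R_{\ge0}^n\mid\sum_i\delta_ix_i\le k\}$, which has volume $n^nb_1\cdots b_n/n!$. Now we use Lemma \ref{lem:vol}.

(c) Let $H\subseteq\R^n$ be the hyperplane $\sum_ix_i=0$ with the maximum norm, and for $\alpha\in\co_K^+$ put
\[
\ell(\alpha):=\left(\log\alpha_i-\tfrac1n\log\NN_{K/\Q}(\alpha)\right)_{i}\in H.
\]
Then $\Gamma:=\ell(\co_K^{\times,+})$ is a lattice in $H$ of covolume $\ll\Reg_K$. There are only finitely many algebraic integers of degree at most $n$ with bounded conjugates. Hence there is $0<t\le\frac14\log2$, depending only on $n$, such that all non-zero elements of $\Gamma$ have norm at least $t$.

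Take a maximal $t$-separated subset of $H/\Gamma$. The open balls of radius $t/2$ around its points are embedded and disjoint, and so it has $\ll\Reg_K$ points. We lift them to $H$. By maximality, every indecomposable can be multiplied by a totally positive unit so that its image under $\ell$ is within distance $t$ of one of the lifts. It thus suffices to show, for each $y\in H$, that there are $\ll M^n$ indecomposables whose image is within distance $t$ of $y$.

Fix one of them, say $\alpha$, and let $\alpha'$ be any other. Any two of the ratios $\alpha_i'/\alpha_i$ differ by a factor of at most $\exp(4t)\le2$. One of these ratios is at most $1$, because $\alpha'$ is indecomposable. Therefore $\alpha'\in\prod_i(0,2\alpha_i]$. We cut this set into $\lceil2M\rceil^n$ half-open boxes with sides at most $\alpha_i/M$. By Lemma \ref{lem:vol} for $b=\alpha$, each of them contains at most one element of $\co_K$.
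\end{proof}

\section{Short vectors and universal lattices}\label{sec:short}

\subsection{Quadratic lattices}

By a \emph{lattice} $(L,Q)$ of rank $r\geq1$ we mean a finitely generated $\co_K$-module $L$ spanning an $r$-dimensional $K$-vector space, together with a quadratic form $Q$ on this space such that $Q(v)\in\co_K^+$ for every non-zero $v\in L$. We put
\[
B(v,w):=Q(v+w)-Q(v)-Q(w),
\]
so that $B$ is bilinear, $B(L,L)\subseteq\co_K$, and $B(v,v)=2Q(v)$. The lattice is \emph{classical} if $B(L,L)\subseteq2\co_K$; we never assume this.

The real vector space $L_\R:=L\otimes_\Z\R$ has dimension $nr$. Each $\tau_i\circ Q$ extends to a positive semidefinite quadratic form $Q_i$ on $L_\R$, and $\tau_i\circ B$ extends to the corresponding bilinear form $B_i$. The sum $Q_1+\dots+Q_n$ is a rational form that is positive on $L\setminus\{0\}$, and so it is positive definite.

\begin{thm}\label{thm:short}
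Let $(L,Q)$ be a lattice of rank $r$, let $b$ be an empty box, and let $C$ be a positive integer. Then the set
\[
S:=\{v\in L\mid Q_i(v)\le Cb_i\text{ for all }i\}
\]
has at most $(3n^2r)^{256C^2n^6}$ elements.
\end{thm}

To prove Theorem \ref{thm:short}, we need two lemmata. The first one is a known covering estimate, whose proof is Novikoff's perceptron argument \cite{No}; Zhang \cite{Zh} bounded covering numbers in the same way. We include it for completeness.

\begin{lem}\label{lem:cover}
Let $\varphi_1,\dots,\varphi_m$ be linear functionals of norm at most $1$ on a Euclidean space, let $\eta>0$, and let $k\ge0$ be an integer. Then every closed ball of radius $\eta\sqrt k$ is covered by at most $(2m+1)^k$ sets $Y$ such that
\[
|\varphi_j(x-x')|<2\eta\quad\text{for all }x,x'\in Y\text{ and all }j.
\]
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $c$ be the centre of the ball, and write $\varphi_j=\langle\,\cdot\,,a_j\rangle$ with $|a_j|\le1$. The points $x$ with $|\varphi_j(x-c)|<\eta$ for all $j$ form one admissible set. Every other point $x$ of the ball satisfies $\langle x-c,a\rangle\ge\eta$ for some $a\in\{\pm a_1,\dots,\pm a_m\}$, and then
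\[
|x-c-\eta a|^2\le k\eta^2-2\eta^2+\eta^2=(k-1)\eta^2.
\]
So these points lie in $2m$ balls of radius $\eta\sqrt{k-1}$. In total, we need at most $1+2m(2m+1)^{k-1}\le(2m+1)^k$ sets.
\end{proof}

We keep the notation of Theorem \ref{thm:short}, and note that $S$ is finite. For a non-empty subset $X\subseteq S$, let
\[
V(X):=\operatorname{Span}_\Q\{B(v-v',w-w')\mid v,v',w,w'\in X\}\subseteq K.
\]
This space contains $Q(v-v')$ for all $v,v'\in X$, and so it is zero only if $X$ is a single point. If $X$ has at least two points, we put
\begin{equation}\label{eq:s}
s_i:=\max_{v,v'\in X}Q_i(v-v'),\qquad\text{so that}\qquad0<s_i\le4Cb_i.
\end{equation}
Some of the $s_i$ may be much smaller than $b_i$. It is essential that we measure elements of $V(X)$ against the $s_i$, which change with $X$.

\begin{lem}\label{lem:gap}
Let $X\subseteq S$ have at least two points. Then the elements $\gamma\in V(X)\cap\co_K$ with
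\begin{equation}\label{eq:small}
|\gamma_i|<\frac{s_i}{4Cn^2}\quad\text{for all }i
\end{equation}
span a proper subspace $V'$ of $V(X)$.
\end{lem}

\begin{proof}
For each $i$, choose a pair $v,v'\in X$ attaining the maximum in \eqref{eq:s}, and let $p\in V(X)$ be the average of the $n$ totally positive elements $Q(v-v')$ obtained in this way. Then $s_i/n\le p_i\le s_i$ for all $i$.

Suppose that $V(X)$ has a basis consisting of integers that satisfy \eqref{eq:small}. We express $p/(8C)$ in this basis and round each of the at most $n$ coefficients to a nearest integer. This gives $\alpha\in\co_K$ with
\[
\left|\alpha_i-\frac{p_i}{8C}\right|<\frac n2\cdot\frac{s_i}{4Cn^2}=\frac{s_i}{8Cn}\le\frac{p_i}{8C}\quad\text{for all }i.
\]
Hence $0<\alpha_i<p_i/(4C)\le s_i/(4C)\le b_i$ for all $i$, which is impossible since $b$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:short}$]
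Put $N:=(3n^2r)^{256C^2n^5}$. We prove by induction on $\dim V(X)$ that
\[
\#X\le N^{\dim V(X)}
\]
for every non-empty $X\subseteq S$. As $\dim V(S)\le n$, this gives the theorem.

If $V(X)=0$, then $\#X=1$. Otherwise, let $s_i$ be as in \eqref{eq:s} and $V'$ as in Lemma \ref{lem:gap}. We make $L_\R$ into a Euclidean space by setting
\[
|x|^2:=\sum_{i=1}^n\frac{Q_i(x)}{s_i}.
\]
Then $X$ lies in the closed ball of radius $\sqrt n$ around any of its points.

Among the differences of points of $X$, choose a basis $z_1,\dots,z_t$ of the $\Q$-span of all these differences; we have $t\le nr$. Consider the linear functionals
\[
\varphi_{i,j}(x):=\frac{B_i(x,z_j)}{2s_i},\qquad1\le i\le n,\quad1\le j\le t.
\]
By the Cauchy--Schwarz inequality, $|B_i(x,z_j)|\le2Q_i(x)^{1/2}Q_i(z_j)^{1/2}\le2s_i|x|$, and so they have norm at most $1$. We apply Lemma \ref{lem:cover} with
\[
m=nt\le n^2r,\qquad\eta=\frac1{16Cn^2},\qquad k=\frac n{\eta^2}=256C^2n^5.
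\]
It shows that $X$ is a union of at most $N$ non-empty subsets $Y$ such that
\[
|B_i(v-v',z_j)|<4\eta s_i=\frac{s_i}{4Cn^2}\quad\text{for all }v,v'\in Y\text{ and all }i,j.
\]
Thus, for $v,v'\in Y$, the element $B(v-v',z_j)\in V(X)\cap\co_K$ satisfies \eqref{eq:small}, and so it lies in $V'$. Every difference of points of $Y$ is a rational combination of the $z_j$, whence $V(Y)\subseteq V'\subsetneq V(X)$. By the induction hypothesis $\#Y\le N^{\dim V(X)-1}$, and summing over $Y$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sail}}

A large value of $\mu(\omega)$ produces a long arithmetic progression of totally positive integers just outside an empty box. A universal lattice has to represent all of its terms.

\begin{thm}\label{thm:M}
For every totally real number field $K$ of degree $n\geq2$, we have
\[
M(K)\le(3n^2R(K))^{e_n}.
\]
\end{thm}

\begin{proof}
Let $\omega\in\co_K$ be non-zero, and write $\mu:=\mu(\omega)$. By the definition of $\mu$, the box with sides $a_i:=\mu|\omega_i|$ is empty. Let $b$ and $\alpha$ be as in Lemma \ref{lem:max}. For every integer $k$ with $0\le k<\mu$ we have $|k\omega_i|<a_i\le b_i$, and so
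\[
0<\alpha_i+k\omega_i\le(n+1)b_i\quad\text{for all }i.
\]
These elements $\alpha+k\omega$ are distinct and totally positive, and there are at least $\mu$ of them. A universal lattice of rank $R(K)$ represents them all, necessarily by distinct vectors. Theorem \ref{thm:short} with $C=n+1$ therefore gives
\[
\mu\le(3n^2R(K))^{256(n+1)^2n^6}.
\]
Finally, $256(n+1)^2n^6\le576n^8=e_n$ for $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:sail}$]
By Theorem \ref{thm:M} we have $M^n\le P$. So the theorem follows from Proposition \ref{prp:sail}, together with \eqref{eq:upper} for the upper bound in (c).
\end{proof}

\section{Unit signature ranks}\label{sec:units}

\subsection{Proof of Theorem \ref{thm:usr}}

Now we apply Theorem \ref{thm:M} to units. It turns out that all their signatures have to be realised in a subfield of small discriminant.

\begin{thm}\label{thm:subfield}
Every totally real number field $K$ of degree $n\geq2$ has a subfield $F$, possibly $F=K$, such that
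\[
[F:\Q]\ge\sgnrk(K)\qquad\text{and}\qquad\Delta_F\le(3n^2R(K))^{n^2e_n}.
\]
\end{thm}

\begin{proof}
Let $T$ be the set of $\theta\in\co_K$ with $|\theta_i|\le M$ for all $i$. We put $F:=\Q(T)$ and $f:=[F:\Q]$.

Let $\varepsilon\in\co_K^\times$. By the definition of $M$, there is $\alpha\in\co_K^+$ with $\alpha_i\le M|\varepsilon_i|$ for all $i$. Then $\alpha\varepsilon^{-1}$ lies in $T$ and has the same signature as $\varepsilon$. The signature in $K$ of an element of $F^\times$ is determined by its signs under the $f$ embeddings of $F$. Hence there are at most $2^f$ unit signatures, i.e., $\sgnrk(K)\le f$.

To bound the discriminant, write $F=\Q(\theta^{(1)},\dots,\theta^{(t)})$ with $\theta^{(j)}\in T$, and let $d_j$ be the degree of $\theta^{(j)}$ over $\Q(\theta^{(1)},\dots,\theta^{(j-1)})$. The $f$ monomials $\prod_j(\theta^{(j)})^{k_j}$ with $0\le k_j<d_j$ are integers, and they form a $\Q$-basis of $F$. The sum of their total degrees is
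\[
\frac f2\sum_j(d_j-1)\le\frac f2\Big(\prod_jd_j-1\Big)=\frac{f(f-1)}2.
\]
By Hadamard's inequality, the discriminant of this basis is at most $f^fM^{f(f-1)}$. Using Theorem \ref{thm:M}, we conclude that
\[
\Delta_F\le n^nM^{n(n-1)}\le n^n(3n^2R(K))^{n(n-1)e_n}\le(3n^2R(K))^{n^2e_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:usr}$]
By the assumption on $\sgnrk(K)$, the subfield in Theorem \ref{thm:subfield} must be $K$ itself. The bound on its discriminant is then \eqref{eq:power}.
\end{proof}

\subsection{Fields with few unit signatures}

For Corollary \ref{cor:all}, we first recall the theorem of Armitage--Fr\"ohlich.

\begin{thm}[\cite{AF}]\label{thm:AF}
Let $K$ be a totally real number field of degree $n$ whose class group has $2$-rank $\rho$. Then $\sgnrk(K)\ge\lceil n/2\rceil-\rho$.
\end{thm}

We also need that a lattice of a given rank represents only few square classes of units. A bound of this type was proved by Daans--Kala--Man--Widmer--Yatsyna \cite{DKMWY}; we give a short proof of the form that we use.

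\begin{lem}\label{lem:units}
We have $R(K)\ge2^{n-\sgnrk(K)}$.
\end{lem}

\begin{proof}
Let $(L,Q)$ be a universal lattice of rank $r$. If $v\in L$ and $Q(v)$ is a unit, then the reflection
\[
\sigma_v:x\mapsto x-B(x,v)Q(v)^{-1}v
\]
is an isometry of $L$. The group $G$ generated by all these reflections is finite, as it preserves the positive definite $\Z$-lattice $(L,\Tr_{K/\Q}\circ Q)$. Via $\tau_1$, it is a finite reflection group on a Euclidean space of dimension $r$. So every reflection in $G$ is conjugate to one of at most $r$ simple reflections \cite[Sections 1.5 and 1.14]{Hu}.

If $g\sigma_vg^{-1}=\sigma_w$ for some $g\in G$, then $gv\in Kw$, and so the unit $Q(v)/Q(w)$ is a square. Thus $L$ represents at most $r$ classes of $\co_K^{\times,+}/\co_K^{\times2}$. This group has order $2^{n-\sgnrk(K)}$, because $\co_K^{\times2}$ and $\co_K^{\times,+}$ have indices $2^n$ and $2^{\sgnrk(K)}$ in $\co_K^\times$, respectively.
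\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:all}$]
(a) If $n$ is odd, then proper subfields have degree at most $n/3$, and for $\rho\le n/6$ Theorem \ref{thm:AF} gives $\sgnrk(K)\ge\frac{n+1}2-\frac n6>\frac n3$. If $K$ is primitive and $\rho\le\lceil n/2\rceil-2$, then it gives $\sgnrk(K)\ge2$. In both cases, Theorem \ref{thm:usr} applies.

(b) If $\sgnrk(K)>n/2$, we use Theorem \ref{thm:usr}. Otherwise, we use Lemma \ref{lem:units}.
\end{proof}

\end{document}
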